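# Misiurewicz entire functions: a short proof of the Aspenberg–Cui theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aspenberg and Cui proved that a Misiurewicz entire function with finitely many singular values is a limit of hyperbolic maps in its parameter space. They also proved that it is a density point of hyperbolic maps if its Julia set has zero area, and that Misiurewicz parameters form a null set. We give a short proof of all three results. It also shows that the singular relations of such a function unfold transversally.

## 1. Introduction

Let $\mathcal S$ be the class of transcendental entire functions $f$ whose set $S(f)\subset\mathbb C$ of critical and asymptotic values is finite. Write $F(f)$ and $J(f)$ for the Fatou and Julia sets, and put
$$P^k(f)=\overline{\bigcup_{n\ge k}f^n(S(f))},\qquad P(f)=P^0(f).$$
The map $f$ is *hyperbolic* if $P(f)$ is a compact subset of $F(f)$. This holds when every singular value is *attracted*, meaning that its orbit converges to an attracting cycle.

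A compact forward invariant set is a *hyperbolic set* if $|(f^n)'|\ge c\lambda^n$ on it for all $n\ge0$, for some $c>0$ and $\lambda>1$. Following [AC], $f$ is *Misiurewicz* if it is not hyperbolic, $P(f)\cap F(f)$ is compact, and $P^k(f)\cap J(f)$ is a hyperbolic set for some $k$.

The parameter space $M_f$ consists of the entire functions $\varphi\circ f\circ\psi^{-1}$, where $\varphi,\psi$ are quasiconformal homeomorphisms of $\mathbb C$. It is a complex manifold of dimension $\#S(f)+2$ [EL].

**Theorem.** *Let $f\in\mathcal S$.*

**(A)** *If $f$ is Misiurewicz, it is a limit of hyperbolic maps in $M_f$.*

**(B)** *If $f$ is Misiurewicz and $F(f)\neq\emptyset$, the hyperbolic maps have positive lower Lebesgue density at $f$ in $M_f$. If $J(f)$ has zero area, their density at $f$ is $1$.*

**(C)** *The Misiurewicz maps in $M_f$ form a set of Lebesgue measure zero.*

### Previous results

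The theorem is due to Aspenberg and Cui [AC, Theorems 1.1, 1.2, 1.3 and 5.1], and theirs is the only proof I know. In the exponential family, Badeńska [Ba] had proved (C), and Dobbs [D] had proved that Misiurewicz maps are density points of hyperbolic maps. For rational analogues see [Asp].

The proof in [AC] starts from the theorem of Rempe and van Strien [RvS] on the absence of invariant line fields. It then proves a chain of distortion estimates on Whitney discs in one-dimensional slices, and moves the singular values into the Fatou set by induction. When $J(f)=\mathbb C$, it treats critical and asymptotic values separately, the latter by Wiman–Valiron theory in tracts.

### What is new

The proof below uses none of those steps and no result of [AC]. It has three parts.

1. One Taylor estimate shows that rescalings of a whole parameter ball have non-constant limits (§3). This is the only distortion control needed.
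2. A direct duality argument gives transversality (§4). Parts (B) and (C) then take a paragraph each, with all singular values handled at once (§5).
3. If $J(f)=\mathbb C$, a differential inequality and the $\lambda$-lemma produce an attracting cycle, whatever the type of the singular values (§6).

Transversality is more than [AC] obtains. After their Lemma 3.2, the authors call it plausible that their transversality functions vanish to order exactly one, but say that they cannot prove it. Corollary 6 proves this on every line outside a finite union of hyperplanes.

The underlying ideas have a history. Rescaling at Misiurewicz parameters goes back to Tan Lei [Ta]; see also [G] and the "large scale condition" of [AGMV]. Transversality for rational Misiurewicz maps is due to van Strien [vS]. The duality argument adapts the Thurston contraction principle as used by Epstein, Tsujii, Levin and Makienko; see [L], and [DMS, Ast] for closely related rigidity theorems for transcendental maps. Section 6 follows the stability theory of [MSS] and [EL]. Lemma 7 is essentially [EL, Theorem 2], and we include a short proof.

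## 2. Classical tools and notation

We use the following standard facts. In (T1) and (T2), $g\in\mathcal S$.

**(T1)** [Be, EL] The set $J(g)$ is unbounded, is the closure of the repelling periodic points, and is either $\mathbb C$ or nowhere dense. Every Fatou component is eventually mapped into an attracting basin, a parabolic basin or a Siegel disc. The basin of each attracting or parabolic cycle contains a singular value. The boundary of a Siegel disc lies in $P(g)$.

**(T2)** [EL, §2] If $S(g)\cup\{g(0)\}\subset\{|z|<R\}$, then $g$ maps each component of $\{|g|>R\}$ onto $\{|z|>R\}$ as a universal covering. On these components, by Koebe's theorem,
$$\left|\frac{zg'(z)}{g(z)}\right|\ge\frac1{4\pi}\log\frac{|g(z)|}{R}.$$

**(T3)** (Landau) If $g$ is holomorphic in the unit disc, omits $0$ and $1$, and $|g(0)|\ge2$, then $|g'(0)|\le C|g(0)|\log|g(0)|$ with an absolute constant $C$.

**(T4)** ($\lambda$-lemma [MSS]) A holomorphic motion in $\mathbb C$ of a dense subset of $\mathbb C$ extends to a jointly continuous family of homeomorphisms of $\mathbb C$.

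**(T5)** (Ahlfors–Bers; [Ah, Ch. V]) Let $w^\mu$ be the quasiconformal homeomorphism of $\mathbb C$ that fixes $0,1$ and has Beltrami coefficient $\mu$. For $\mu\in L^\infty(\mathbb C)$, the point $w^{t\mu}(\zeta)$ depends holomorphically on small $t$. Its derivative at $t=0$ is the continuous function
$$V\mu(\zeta)=-\frac1\pi\int_{\mathbb C}\kappa(z,\zeta)\mu(z)\,dA(z),\qquad \kappa(z,\zeta)=\frac{\zeta(\zeta-1)}{z(z-1)(z-\zeta)}.$$

### The dynamical plane

From now on $f\in\mathcal S$ is Misiurewicz, and $S,P,F,J$ refer to $f$. Put
$$\Lambda=P^k(f)\cap J,\qquad K=P\cap J.$$
The set $K$ is compact and forward invariant, $f^k(K)\subset\Lambda$, and $K\setminus\Lambda$ is finite. Since $\Lambda$ contains no critical point, the critical points in $K$ are isolated in $K$.

**Lemma 1.** *Every point of $F$ is attracted. In particular $S\cap J\ne\emptyset$.*

*Proof.* By (T1), a parabolic cycle would lie in $\Lambda$, which is impossible.

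Suppose $U$ is a Siegel disc of period $p$. Then $\partial U\subset K$ is bounded, so $U$ is bounded because $J$ is unbounded. Hence $\partial U=f^{pk}(\partial U)\subset\Lambda$. The functions $(f^{pn})'$ thus tend to $\infty$ uniformly on $\partial U$. They have no zeros in $U$ and have modulus $1$ at its centre, contradicting the minimum principle.

Now (T1) gives the first claim. The second follows because $f$ is not hyperbolic. ∎

### The chart at $f$

We recall the construction in [EL, §3]. Choose the affine coordinate so that $0,1\notin P$ and $f(0),f(1)$ are distinct points outside $S$. Let $Y=S\cup\{f(0),f(1)\}$. For $y\in Y$ fix a smooth compactly supported function $\chi_y$ that equals $1$ at $y$ and $0$ on $Y\setminus\{y\}$. For small $a\in\mathbb C^Y$ put
$$\varphi_a=\mathrm{id}+\sum_{y\in Y}a_y\chi_y,\qquad f_a=\varphi_a\circ f\circ\psi_a^{-1},$$
where $\psi_a$ is the quasiconformal homeomorphism fixing $0,1$ that makes $f_a$ entire.

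Then $a$ is a local coordinate on $M_f$. The function $f_a(z)$ is holomorphic in $(a,z)$, and $\psi_a(z)$ is holomorphic in $a$. The map $f_a$ depends only on the isotopy class of $\varphi_a$ relative to $Y$.

The singular values of $f_a$ are $s(a)=s+a_s$ for $s\in S$. A critical point $c$ of $f$ continues to a critical point $c(a)=\psi_a(c)$ of the same multiplicity. By Hurwitz's theorem, $c(a)$ is the only critical point of $f_a$ near $c$ when $a$ is small.

For $\mu\in L^\infty(\mathbb C)$ put $f^*\mu=(\mu\circ f)\overline{f'}/f'$ and $a_y(t)=w^{t\mu}(y)-y$. For small $t$ the maps $\varphi_{a(t)}^{-1}\circ w^{t\mu}$ fix $Y$, depend continuously on $t$, and equal the identity at $t=0$. Therefore
$$f_{a(t)}\circ w^{tf^*\mu}=w^{t\mu}\circ f. \tag{1}$$

Throughout, $d$ applied to a function of $a$ is its differential at $a=0$. We write $B$ for the open unit ball in parameter space and $|X|$ for Lebesgue measure.

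## 3. Rescaling

In this section only, $(f_a)$ is any holomorphic family of entire functions near $0\in\mathbb C^N$ with $f_0=f$. Let $v(a)$ be holomorphic with $v(0)\in\Lambda$, and put $g_n(a)=f_a^n(v(a))$. Call $v$ *transverse* if the sequence $dg_n$ is unbounded.

**Lemma 2.** *Let $v$ be transverse and let $r_i\to0$ be positive. After passing to a subsequence, there are integers $n_i$ such that $g_{n_i}(r_iu)$ converges locally uniformly for $u\in B$ to a non-constant holomorphic function $G$ with $G(0)\in\Lambda$.*

*Proof.* Put $D_n=(f^n)'(v(0))$ and $e_n(a)=(g_n(a)-g_n(0))/D_n$. For $j\le n$ we have $|D_n/D_j|\ge c\lambda^{n-j}$. Hence
$$\sum_{j\le n}|D_j|=O(|D_n|),\qquad \sum_{j\ge n}|D_j|^{-1}=O(|D_n|^{-1}).$$
Expand $f_a(z)$ at $(0,g_j(0))$ and divide by $D_{j+1}$. If $a$ is small and $|D_je_j(a)|\le1$, this gives
$$|e_{j+1}(a)-e_j(a)|\le C\left(\frac{|a|}{|D_j|}+|D_j|\,|e_j(a)|^2\right), \tag{2}$$
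with $C$ independent of $j$.

Letting $a\to0$ in (2) gives $\|de_{j+1}-de_j\|\le C/|D_j|$. So $de_n$ converges to a linear form $\ell$, and
$$dg_n=D_n\ell+O(1).$$
Since $v$ is transverse, $\ell\ne0$.

Next, there are $L,\delta>0$ such that $|D_n||a|\le\delta$ implies $|e_j(a)|\le L|a|$ for all $j\le n$. Indeed, suppose this bound holds for the indices below $j$. If $\delta$ is small in terms of $L$, then (2) applies to those indices. Summing, and using $e_0(a)=O(|a|)$, we get
$$|e_j(a)|\le C_1|a|+C_1L^2|D_n||a|^2\le C_1(1+L^2\delta)|a|,$$
where $C_1$ does not depend on $L,\delta,n$. The induction closes with $L=2C_1$ and a small $\delta\le L^{-2}$.

Let $n_i$ be the largest $n$ with $|D_n|r_i\le\delta$. Then $|D_{n_i}|r_i>\delta/\max_\Lambda|f'|$. On $B$, the functions $g_{n_i}(r_iu)$ stay within distance $L\delta$ of $\Lambda$. Their differentials at $0$ are $r_iD_{n_i}\ell+O(r_i)$, which stay away from zero. Montel's theorem finishes the proof. ∎

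To pass from limits to densities we use Fatou's lemma in the following form. If $X$ and $\Omega\subset B$ are measurable, and each $u\in\Omega$ satisfies $r_iu\in X$ for all large $i$, then
$$\liminf_{i\to\infty}\frac{|X\cap r_iB|}{|r_iB|}\ge\frac{|\Omega|}{|B|}. \tag{3}$$

**Corollary 3.** *(a) If $v$ is transverse and $Q\subset\mathbb C$ is compact, then $0$ is not a density point of $E=\{a: g_n(a)\in Q\text{ for all }n\}$.*

*(b) The set $K$ has zero area.*

*Proof.* (a) Take $G$ from Lemma 2. The open set $G(B)$ meets $J$. By Montel's theorem, the open set $\Omega=\{u\in B:f^m(G(u))\notin Q\}$ is non-empty for some $m$. Since $g_{n_i+m}(r_iu)\to f^m(G(u))$, inequality (3) applies to the complement of $E$.

(b) For $z\in\Lambda$, apply (a) with $f_a\equiv f$, $v(a)=z+a$ and $Q=\Lambda$. It shows that $z$ is not a density point of $\Lambda$. So $\Lambda$ has zero area, and $K\setminus\Lambda$ is finite. ∎

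## 4. Transversality

The next lemma replaces the theorem on invariant line fields. It rests on the fact that $f$ has infinite degree on a tract.

**Lemma 4.** *Let $\nu$ be a finite complex measure on $K$. If $\int(V\mu-Vf^*\mu)\,d\nu=0$ for all $\mu\in L^\infty(\mathbb C)$, then $\nu=0$.*

*Proof.* Put $q(z)=\int\kappa(z,\zeta)\,d\nu(\zeta)$. The $L^1$ norms of $\kappa(\cdot,\zeta)$ are bounded for $\zeta\in K$, so $q\in L^1(\mathbb C)$. The function $q$ is holomorphic off $K\cup\{0,1\}$, and $\bar\partial q=\pi\nu$ as distributions on $\mathbb C\setminus\{0,1\}$. It therefore suffices to show that $q=0$ almost everywhere.

By Fubini's theorem, the hypothesis says
$$\int q\,\mu\,dA=\int q\,f^*\mu\,dA\qquad\text{for all }\mu\in L^\infty(\mathbb C).$$
Choose a measurable $\sigma$ with $|\sigma|=1$ and $q\sigma=|q|$. Taking $\mu=\sigma$ and using $|f^*\sigma|=1$, we get
$$q\,f^*\sigma=|q|\quad\text{almost everywhere}. \tag{4}$$
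Taking $\mu=\mathbf 1_E\sigma$ now gives $\int_E|q|\,dA=\int_{f^{-1}(E)}|q|\,dA$ for every Borel set $E$. Thus $|q|\,dA$ is a finite $f$-invariant measure.

Let $W=\{|z|>R\}$ with $R$ large. Then $W$ and $f^{-1}(W)$ lie in the unbounded component of $\mathbb C\setminus(K\cup\{0,1\})$. Suppose $q\not\equiv0$ on that component, and let $U$ be a component of $f^{-1}(W)$. By (4), the meromorphic function $(q\circ f)(f')^2/q$ is positive almost everywhere on $U$. It is therefore a constant $\gamma$. Since $f:U\to W$ is a covering of infinite degree,
$$\gamma\int_U|q|\,dA=\int_U|q\circ f|\,|f'|^2\,dA=\infty.$$
This contradicts $q\in L^1$. So $q=0$ on $W$.

By invariance, $|q|\,dA$ gives no mass to any $f^{-n}(W)$. By Poincaré recurrence and Lemma 1, it gives no mass to $F$. The open set $F\cup\bigcup_nf^{-n}(W)$ is dense by Montel's theorem. By continuity, $q=0$ off $K\cup\{0,1\}$, and this set has zero area by Corollary 3(b). ∎

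We return to the chart of §2 and continue $K$ to nearby parameters. On the Banach space $C(K)$ define
$$Tu(z)=\begin{cases}u(f(z))/f'(z),& f'(z)\ne0,\\ 0,& f'(z)=0,\end{cases}$$
$$\Phi(a,h)(z)=\begin{cases}\big(f_a(h(z))-h(f(z))\big)/f'(z),& f'(z)\neq0,\\ h(z)-\psi_a(z),& f'(z)=0.\end{cases}$$
Critical points are isolated in $K$. So $T$ is a bounded operator on $C(K)$, and $\Phi$ is a holomorphic map into $C(K)$. Since $f^k(K)\subset\Lambda$, we have $\|T^n\|=O(\lambda^{-n})$, so $I-T$ is invertible.

Now $\Phi(0,\mathrm{id})=0$ and $\partial_h\Phi(0,\mathrm{id})=I-T$. By the implicit function theorem, for small $a$ there is a unique $h_a\in C(K)$ near the identity with $\Phi(a,h_a)=0$, and it depends holomorphically on $a$. For $z\in K$ it satisfies
$$f_a(h_a(z))=\begin{cases}h_a(f(z)),& f'(z)\ne0,\\ s(a)\ \text{ with } s=f(z),& f'(z)=0.\end{cases} \tag{5}$$
Define
$$x_s(a)=s(a)-h_a(s)\qquad(s\in S\cap J).$$

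**Proposition 5 (transversality).** *The differentials $dx_s$, $s\in S\cap J$, are linearly independent.*

*Proof.* Let $\mu\in L^\infty(\mathbb C)$, and put $\xi=V\mu$ and $\eta=Vf^*\mu$. A dot denotes the derivative at $t=0$ along the curve $a(t)$ of (1). At non-critical points of $K$, differentiating (1) and (5) gives
$$\dot f+f'\eta=\xi\circ f,\qquad \dot f+f'\dot h=\dot h\circ f.$$
Subtracting, $\eta-\dot h=T(\xi-\dot h)$. This also holds at a critical point $c\in K$, where both sides vanish because $h_{a(t)}(c)=c(a(t))=w^{tf^*\mu}(c)$. Hence $(I-T)(\xi-\dot h)=\xi-\eta$ on $K$, and
$$\dot x_s=(\xi-\dot h)(s)=\big[(I-T)^{-1}(V\mu-Vf^*\mu)\big](s).$$

Suppose $\sum_s b_s\,dx_s=0$. The functional $u\mapsto\sum_s b_s[(I-T)^{-1}u](s)$ on $C(K)$ is a measure that satisfies the hypothesis of Lemma 4, so it is zero. Since $(I-T)^{-1}$ is onto, every $b_s$ is zero. ∎

**Corollary 6.** *Let $s\in S\cap J$ and $y_n(a)=f_a^n(s(a))-h_a(f^n(s))$. Then $dy_n\ne0$ for all $n\ge 0$, and $v_s(a)=f_a^k(s(a))$ is transverse.*

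*Proof.* We have $y_0=x_s$. Let $z=f^n(s)$. By (5), $dy_{n+1}=f'(z)\,dy_n$ if $z$ is not critical, and $dy_{n+1}=dx_{f(z)}$ if it is. So $dy_n$ never vanishes, and it grows exponentially for $n\ge k$. The differentials of $a\mapsto h_a(z)$ are bounded uniformly in $z\in K$. Hence those of $f_a^n(s(a))$ are unbounded. ∎

The functions $y_k$ are the transversality functions of [AC].

## 5. Proofs of (B) and (C)

**Proof of (C).** For a compact set $Q\subset\mathbb C$, consider the closed set $E_Q=\{g\in M_f:P(g)\subset Q\}$. Any Misiurewicz map $g\in M_f$ can serve as the base point, since $M_g=M_f$. By Lemma 1 and Corollaries 6 and 3(a), $g$ is not a density point of $E_Q$. Being a density point does not depend on the chart. So, by Lebesgue's density theorem, the Misiurewicz maps in $E_Q$ form a null set. Every Misiurewicz map lies in $E_Q$ for one of the discs $Q=\{|z|\le n\}$, $n\in\mathbb N$. ∎

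**Proof of (B).** Choose $r_i\to0$ along which the proportion of hyperbolic parameters in $r_iB$ tends to the lower density. By Corollary 6, Lemma 2 applies to each $v_s$, $s\in S\cap J$. Along a common subsequence we obtain non-constant limits $G_s$; the times $n_i$ may depend on $s$. Put
$$\Omega=B\setminus\bigcup_{s\in S\cap J}G_s^{-1}(J).$$

The set of pairs $(a,z)$ such that $z$ is attracted under $f_a$ is open, and it contains $\{0\}\times F$ by Lemma 1. So if $u\in\Omega$ and $i$ is large, every singular value of $f_{r_iu}$ is attracted, including those that continue $S\cap F$. Thus $f_{r_iu}$ is hyperbolic. By (3), the lower density is at least $|\Omega|/|B|$.

If $F\neq\emptyset$, then $J$ is nowhere dense. Each $G_s$ is an open map, so $\Omega$ is open and dense in $B$, and $|\Omega|>0$. If $J$ has zero area, then $|\Omega|=|B|$, because each $G_s$ is a submersion outside a proper analytic subset of $B$. ∎

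## 6. Proof of (A)

By (B) we may assume $J=\mathbb C$. Fix $s_0\in S$. By Proposition 5 there is a holomorphic curve $a(t)$ with $a(0)=0$ and
$$x_{s_0}(a(t))=t,\qquad x_s(a(t))=0\quad(s\ne s_0). \tag{6}$$
We write $f_t,\varphi_t,\psi_t,h_t,s(t),c(t)$ for the objects at the parameter $a(t)$. Let $\Delta=\{|t|<\varepsilon\}$, where $\varepsilon$ is arbitrarily small and the curve is defined for $|t|<2\varepsilon$.

**Lemma 7.** *Let $z_j(t)$, $j\in\mathbb Z/p\mathbb Z$, be holomorphic on a disc $\Delta'\subset\Delta$ centred at $0$, with $f_t(z_j(t))=z_{j+1}(t)$. Then the $z_j$ are bounded on $\Delta'$.*

*Proof.* Choose $R\ge2$ so that $\{|z|<R\}$ contains the supports of the $\chi_y$, and contains $S(f_t)\cup\{f_t(0)\}$ for all $t\in\Delta$. Let $X$ be the set of $t\in\Delta'$ for which $\min_j|z_j(t)|\le e^{8\pi}R$. The whole cycle is bounded on $X$, since $p$ is fixed and the $f_t$ are uniformly bounded on compact sets.

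Let $t\in\Delta'\setminus X$. Put $w_j=\psi_t^{-1}(z_j(t))$ and $\eta_j=\partial_\tau\psi_\tau(w_j)|_{\tau=t}$. The function $\tau\mapsto\psi_\tau(w_j)$ omits $0$ and $1$ for $|\tau-t|<\varepsilon$. By (T3),
$$|\eta_j|\le C|z_j|\log|z_j|,$$
with $C$ depending only on $\varepsilon$.

Every $\varphi_\tau$ is the identity on $\{|z|\ge R\}$. So $f_\tau(\psi_\tau(w_j))=\varphi_\tau(f(w_j))=z_{j+1}(t)$ does not depend on $\tau$. Differentiate this identity and the cycle equation, and subtract. The result is $z_{j+1}'=f_t'(z_j)(z_j'-\eta_j)$. By (T2), $|z_jf_t'(z_j)|\ge2|z_{j+1}|$, so
$$\left|\frac{z_j'}{z_j}\right|\le C\log|z_j|+\frac12\left|\frac{z_{j+1}'}{z_{j+1}}\right|.$$

Put $u=\sum_j\log|z_j|$. Summing over the cycle gives $|\nabla u|\le\sum_j|z_j'/z_j|\le2Cu$. Thus $|\nabla\log u|\le2C$ on $\Delta'\setminus X$. Integrate along the segment $[0,t]$, starting from its last point in $X$, or from $0$ if there is none. This bounds $u(t)$, and hence every $|z_j(t)|$, independently of $t$. ∎

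**Lemma 8.** *For some $t\in\Delta$, the map $f_t$ has an attracting cycle.*

*Proof.* Suppose not. Let $z_0$ be a repelling periodic point of $f$, of period $p$. On the analytic curve $\{(t,z)\in\Delta\times\mathbb C:f_t^p(z)=z\}$, the multiplier $\rho=(f_t^p)'(z)$ satisfies $|\rho|\ge1$. By the maximum principle for $1/\rho$, we have $|\rho|>1$ on the whole irreducible component $Z$ through $(0,z_0)$. So near each point of $Z$ the curve is a holomorphic graph over $t$.

Let $\Delta'\subset\Delta$ be the largest disc centred at $0$ on which $z_0$ continues to a holomorphic solution $z_0(t)$. Suppose $\Delta'\ne\Delta$. By Lemma 7, over each point of $\partial\Delta'$ the graph of $z_0(t)$ accumulates at a point of $Z$. The local graph there extends $z_0(t)$. So $z_0(t)$ extends across all of $\partial\Delta'$, contradicting maximality.

Thus every repelling periodic point continues over $\Delta$ and stays repelling. Two distinct ones never collide, because they are simple roots of a common equation $f_t^n(z)=z$. These points are dense in $J=\mathbb C$. By (T4), their motion extends to a continuous family of homeomorphisms $H_t$ of $\mathbb C$, with $H_0=\mathrm{id}$ and $f_t\circ H_t=H_t\circ f$.

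A topological conjugacy on $\mathbb C$ preserves critical points and singular values. By continuity, for small $t$ we have $H_t(s_0)=s_0(t)$, and $H_t(c)=c(t)$ for each critical point $c\in K$. Hence $\Phi(a(t),H_t|_K)=0$, and uniqueness gives $H_t|_K=h_t$. But then $x_{s_0}(a(t))=0$ for all small $t$, contradicting (6). ∎

**End of the proof of (A).** Take $t$ from Lemma 8. By (5), the compact set $h_t(\Lambda)$ is forward invariant under $f_t$. It is a hyperbolic set if $\varepsilon$ is small, because an inequality $|(f^n)'|>2$ on $\Lambda$, for one fixed $n$, persists under perturbation. In particular $h_t(\Lambda)\subset J(f_t)$.

Let $s\ne s_0$. By (5) and (6), the orbit of $s(t)$ either hits $s_0(t)$ or equals $h_t(f^n(s))$ for all $n$. In the second case it lies in $h_t(\Lambda)$ from time $k$ on. The attracting cycle of $f_t$ attracts some singular value, so it must attract $s_0(t)$.

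Therefore each singular value of $f_t$ is either attracted or mapped into $h_t(\Lambda)$ by $f_t^k$. So $f_t$ is either hyperbolic, or Misiurewicz with non-empty Fatou set. In the second case, (B) shows that it is a limit of hyperbolic maps in $M_{f_t}=M_f$. Since $\varepsilon$ was arbitrarily small, (A) follows. ∎

**Remark.** The theorem concerns the full space $M_f$. We do not treat the extensions to meromorphic functions and to the families $\{bf:b\in\mathbb C^*\}$ that are mentioned without proof in [AC]. The second needs an extra hypothesis. For all $b$ near $e$, the map $bze^z$ is Misiurewicz: its asymptotic value $0$ is a repelling fixed point, and its critical value $-b/e$ is attracted to a fixed point near $-1$.
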